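\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\oB}{\overline{\mathbf{B}}}
\newcommand{\oP}{\overline{\mathbf{P}}}
\newcommand{\oQ}{\overline{\mathbf{Q}}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rec}{rec}
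\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{\bf Norm relations for special cycles:\\ the Euler factor and the stabilizer conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}

We complete the norm relation for unitary cycles on odd orthogonal Shimura varieties at the bottom of the tower. Consider an ordinary tempered prime, split or inert, and a finitely generated $p$-adic realization of the cycles. We prove that a single norm compatible family spans all special cycles at this prime, and that its first term is the base cycle times an explicit nonzero Euler factor. The main tool is a $p$-adic multiplicity one theorem. We also determine the tower generated by special cycles for arbitrary pairs of groups, prove norm relations along it, and settle Zhao's two stabilizer conjectures.

\tableofcontents

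\section{Introduction}

Heegner points of $p$-power conductor on an ordinary elliptic curve give a norm compatible family. Its first term is the Heegner point of conductor one times an Euler factor (see \cite{BD}). This formula links the Iwasawa theory of the curve to the Gross--Zagier formula. We prove its analogue in higher dimension.

Let $E/F$ be a CM extension and let $V=W\perp Fe$ be a quadratic space of dimension $2n+1$, where $W$ is an $E$-hermitian space of dimension $n$. The signature is $(2n-1,2)$ at one real place and definite at the others. Then $\bH=U(W)\subset \bG=SO(V)$ defines the special cycles studied by Cornut \cite{Cor} and Zhao \cite{Z}. At a good inert place $v$, Zhao constructs cycles $z_m$ over a tower $E_m$ of ring class fields and proves a norm relation for them \cite[Theorem 4.5]{Z}. The relation holds for $m>0$, so it does not involve the base cycle $z_0$. One would usually compare the family with $z_0$ by local multiplicity one, but this fails for the pair $(\bG,\bH)$, as Zhao points out.

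We show that multiplicity one is restored at ordinary primes once $p$-adic integrality is taken into account. Let $v\mid p$ be a good place, split or inert, with $q$ elements in its residue field. Let $L\ni q^{1/2}$ be a finite extension of $\mathbb{Q}_p$ with ring of integers $\bO$. A character $\theta$ of the Hecke algebra at $v$ is \emph{ordinary} if its Satake parameters $x_1^{\pm1},\dots,x_n^{\pm1}$ can be written
\[x_i=q^{\,n-i+\frac12}\alpha_i^{-1},\qquad \alpha_i\in\bO^\times .\]
We call it \emph{generic} if none of the $\alpha_i$ and $\alpha_i\alpha_j^{\pm1}$ ($i<j$) is a root of unity. This is automatic when $\theta$ is tempered. For ordinary $\theta$ the cycles $z_m$ give a norm compatible family $(c_m)_{m\ge0}$ in the $\theta$-quotients of the modules of special cycles (section \ref{normreal}).

Divide the monomials $x_i^2$ and $x_ix_j^{\pm1}$ ($i<j$) into two sets. The set $\Phi_1$ consists of the $x_ix_j^{\pm1}$ with $j-i$ odd, and $\Phi_0$ of all the others. For a character $\chi$ of $\Gal(E_0/E)$ put
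\[D_\chi(X)=\begin{cases}1-q^{-1}X^2& v\text{ inert},\\ (1-\zeta q^{-1/2}X)(1-\zeta^{-1}q^{-1/2}X)& v=w\overline w,\ \zeta=\chi(\mathrm{Frob}_w),\end{cases}\]
\begin{equation}\label{euler}
\cE_\chi=\prod_{i\equiv n\ (\mathrm{mod}\ 2)}D_\chi(x_i)\cdot\frac{\prod_{\beta\in\Phi_1}(1-q^{-1}\beta)}{\prod_{\beta\in\Phi_0}(1-\beta)} .
\end{equation}
For a cycle $z$ over $E_m$ and a character $\chi$ of $\Gal(E_m/E)$, write $z^\chi=\sum_\sigma\chi(\sigma)^{-1}\sigma z$. Special cycles are combinations of the $\bG(F_v)$-translates of $z_0$ and of their conjugates.

\begin{thm}{\textbf{multiplicity one and the Euler factor}}\label{A}

Let $\theta$ be ordinary and generic. Let $r$ be a linear map from the $\bO$-module of special cycles over $E_m$ to a finitely generated $\bO$-module $M$, under which the Hecke algebra at $v$ acts through $\theta$. For every $\chi:\Gal(E_m/E)\to\bO^\times$ the following hold in $M\otimes L$.

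(1) For every special cycle $z$ over $E_m$ we have $r(z^\chi)\in L\cdot r(c_m^\chi)$.

(2) If $m=0$, then $\cE_\chi\neq0$ and
\[r(c_0^\chi)=\cE_\chi\cdot r(z_0^\chi).\]
Moreover $r(z^\chi)\in\bO\cdot r(z_0^\chi)$ for every special cycle $z$ over $E_0$.
\end{thm}

The main example of $r$ is the $p$-adic Abel--Jacobi map. For $n=1$ we recover the formula for Heegner points, up to the unit $1-x_1^2$ which comes from our normalization.

Zhao's method applies to other pairs if they are spherical and satisfy two conditions on conductors, called $\clubsuit$ and $\heartsuit$ in \cite{Z}. Our second result, Theorem \ref{B}, needs none of these. For any embedding of Shimura data it determines, up to finite extension, the field generated by the special cycles at a hyperspecial place. It then gives a norm relation between effective cycles along this whole field.

Our third result, Theorem \ref{C}, settles the conjectures in the appendix of \cite{Z}. The weak stabilizer conjecture is always true. The stabilizer conjecture is true exactly when the identity component of $\bH\cap\oB$ is a torus.

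Norm relations in higher dimension go back to Boumasmoud, Brooks and Jetchev \cite{BBJ}. Like Zhao, we start from Boumasmoud's seed relation \cite{Seed}. Loeffler \cite{Loe} constructs norm compatible families whenever $\bH$ has an open orbit with suitable stabilizer on a flag variety of $\bG$, so the existence of such a family is not the new point of Theorem \ref{A}. Shah \cite{Shah} observed that the formal Hecke action on cycles can differ from the geometric one. We use the geometric one, and describe cycles by functions as Cai, Fan and Lai do for tame relations \cite{CFL}. At split places the integral behind (\ref{euler}) is of the type computed by Sakellaridis \cite{Sak}, whose formula suggested the answer. We evaluate it directly at split and inert places, by functional equations in the manner of Hironaka and Sato \cite{HS}.

Section 2 contains the global and local setup. Sections 3, 4 and 5 treat the norm relation, multiplicity one and the Euler factor. Each proves a local statement first and then applies it to cycles. Section 6 gives examples and the application to Galois cohomology. The appendix is independent of the rest.

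\section{General setup}

\subsection{Global setting}\label{gloset}

Let $\bH\subset\bG$ be connected reductive groups over a totally real field $F$, whose Weil restrictions carry an embedding of Shimura data with domains $X_H\subset X_G$. Let $E$ be the reflex field of the smaller datum and $\Af$ the finite adeles of $F$. Fix a component $X_H^0$, with stabilizer $\bH(F)_+$.

Let $v$ be a place of $F$ which is unramified over $p$. Put $G=\bG(F_v)$ and $H=\bH(F_v)$. The level is $K^vK$ with $K\subset G$ hyperspecial. We take $K^v$ so small that every element of $\bG(F)$ lying in a conjugate of $K^v$ is neat, and put $K_H^v=K^v\cap\bH(\Af^v)$.

For $g\in\bG(\Af)$ let $\Gamma_g=\bH(F)_+\cap gK^vKg^{-1}$. Let $Z(g)$ be the push-forward of the fundamental cycle of $\Gamma_g\backslash X_H^0$ under $x\mapsto[x,g]$. Let $\Gamma$ be the closure of $\bH(F)_+$ in $\bH(\Af)$. By \cite[2.1, 2.6]{Del}, $\Gamma$ is normal with abelian quotient, the group
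\[\Delta=\bH(\Af)/\Gamma K_H^v\]
is compact, and $\Gal_E$ acts on the cycles $Z(g)$, $g\in\bH(\Af)G$, by left translation through a homomorphism $\rec:\Gal_E\to\Delta$. The natural map $\nu:H\to\Delta$ is open, so $\Delta$ is a $p$-adic Lie group.

Let $\cS$ be the group of $\Gamma$-invariant functions $\bH(\Af)GK^v/K^vK\to\ZZ$ supported on finitely many $\Gamma$-orbits. The group $\Delta$ acts on it on the left. The Hecke algebra $He=\ZZ[K\backslash G/K]$ acts on the right, by linear extension of $[g]\cdot[KaK]=\sum[ga_i]$, where $KaK=\coprod a_iK$ and $[g]$ is the characteristic function of a point.

\begin{lem}\label{cyc}
The map $\varphi\mapsto\sum_{g\bmod\Gamma}\varphi(g)Z(g)$ from $\cS$ to algebraic cycles commutes with the Galois action and with the geometric Hecke correspondences.
\end{lem}

\begin{proof}
The first assertion is the reciprocity law. For the second, let $C$ be the group of central elements of $\bG(F)$ in $K^vK$. The Shimura variety is the quotient of $X_G\times\bG(\Af)/K^vK$ by the free action of $\bG(F)/C$. The pull-back of $Z(g)$ to this cover is $\sum_{\gamma\in\bG(F)/\Gamma_gC}\gamma(X_H^0\times g)$. Hence the cycle of $\varphi$ pulls back to
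\[\sum_{\gamma\in\bG(F)/\bH(F)_+C}\gamma\Big(\sum_g\varphi(g)\,X_H^0\times g\Big).\]
On the cover, the correspondence $[KaK]$ sends $(x,g)$ to $\sum(x,ga_i)$.
\end{proof}

From now on special cycles are elements of $\cS$, or of $\cS_\bO=\cS\otimes\bO$. Let $J\subset H$ be a compact open subgroup, and let $\Delta'\supset\nu(J)$ be a subgroup of $\Delta$ with preimage $\widetilde\Delta'\subset\bH(\Af)$. For $\varphi\in\ZZ[G/K]^J$ put
\[\ind_J^{\Delta'}\varphi=\sum_{h\in\widetilde\Delta'/JK_H^v}h\varphi\ \in\cS^{\Delta'} .\]
The sum is locally finite and commutes with $He$. If $J'\subset J$, $\nu(J')\subset\Delta''\subset\Delta'$ and $\varphi$ is $J'$-invariant, then
\begin{equation}\label{locglo}
\Tr_{\Delta'/\Delta''}\ind_{J'}^{\Delta''}\varphi=\ind_{J'}^{\Delta'}\varphi=\ind_J^{\Delta'}\Tr_{J/J'}\varphi .
\end{equation}

The \emph{main example} is $U(W)\subset SO(V)$. Here we call $v$ \emph{good} if $p$ is odd, $v$ is unramified in $E$, and $K$ is the stabilizer of a self-dual lattice $\mathcal V=\mathcal W\perp\bO_{F_v}e$, where $\mathcal W$ is an $\bO_{E_v}$-lattice. Almost all places are good. The map $\rec$ is onto and $\nu$ factors through the determinant (see \cite[section 2.1]{Z}). Let $\Delta_m$ be the image of $\{t\in U(1)(\bO_{F_v}):t\equiv1\bmod p^m\}$, and let $E_m$ be the field with $\Gal(E_m/E)=\Delta/\Delta_m$. The module in Theorem \ref{A} is $\cS_\bO^{\Delta_m}$, and the base cycle is $z_0=Z(1)$.

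\subsection{Local setting}\label{locset}

In local arguments we write $F$ for $F_v$. Thus $p$ is a uniformizer, and $\val$ is the valuation with $\val p=1$. Extend $\bG$ over $\bO_F$ so that $K=\bG(\bO_F)$. Choose opposite Borel subgroups $\mathbf B=\mathbf{TN}$ and $\oB$ over $\bO_F$, and put $\cY=G/\oB(F)$, with base point $y_0$. Let $\Lambda$ be the group of $F$-rational cocharacters of $\mathbf T$, $\mathsf W$ the relative Weyl group, $\rho$ the half sum of the positive roots, and $Iw\subset K$ the Iwahori subgroup of $\mathbf B$.

For dominant $\mu\in\Lambda$ put
\[\tau=\mu(p),\qquad N_m=\tau^m\mathbf N(\bO_F)\tau^{-m},\qquad K(m)=K\cap\tau^mK\tau^{-m}.\]
The Iwahori decomposition gives $K(m)/K(m+i)=N_m/N_{m+i}$ for $m\geq1$. On $N_0$-invariant vectors define $Uf=\sum_{u\in N_0/N_1}u\tau f$.

We use the following consequence of Bernstein's presentation (see \cite{Ros}, \cite{Tale}). The module $L[G/K]^{Iw}$ is free on $[1]$ over a commutative subalgebra $L[\Lambda]$ of the Iwahori--Hecke algebra. The operator $U$ acts on it as $q^{\langle\rho,\mu\rangle}e^\mu$, and $He\otimes L$ acts through the Satake isomorphism onto $L[\Lambda]^{\mathsf W}$. Put
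\[P_\mu(X)=\prod_{\lambda\in\mathsf W\mu}\big(X-q^{\langle\rho,\mu\rangle}e^\lambda\big)=\sum_iA_iX^i .\]
By unitriangularity of the Satake transform, $He$ is the $\ZZ$-span of the elements $q^{\langle\rho,\lambda\rangle}\sum_{\lambda'\in\mathsf W\lambda}e^{\lambda'}$ with $\lambda$ dominant. So $A_i\in He$. We obtain the seed relation of \cite{Seed} in the form
\begin{equation}\label{seed}
\sum_i(U^i[1])\cdot A_i=0\quad\text{in }\ZZ[G/K].
\end{equation}

For an unramified character $\alpha$ of $\mathbf T(F)$, let $I(\alpha)$ be the space of locally constant functions on $G$ with $f(g\overline b)=\alpha(\overline b)^{-1}f(g)$. The group $G$ acts by left translation, and we regard these functions as sections over $\cY$. Let $f_K$ be the section equal to $1$ on $K$. Let $f_0$ be the section supported on $N_0y_0$ and equal to $1$ on $N_0$. Put
\[a=\alpha(\tau),\qquad x^\lambda=q^{\langle\rho,\lambda\rangle}\alpha(\lambda(p))^{-1}.\]
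Then $a^{-m}\tau^mf_0$ is supported on $N_my_0$ and equals $1$ on $N_m$, so $Uf_0=af_0$. The algebra $He$ acts on $f_K$ by the character $\theta$ given by $e^\lambda\mapsto x^{-\lambda}$. Define $\iota:L[G/K]\to I(\alpha)$ by $\iota[g]=gf_K$.

We call $\theta$ ordinary if $\alpha$ takes values in $\bO^\times$. The $\bO$-valued functions then form a $G$-stable submodule $I^0\subset I(\alpha)$. The roots of $\theta(P_\mu)$ are $q^{\langle\rho,\mu-\lambda\rangle}\alpha(\lambda(p))$, and only $a$ is a unit. Thus $\theta(P_\mu)=(X-a)R(X)$ with $R=\sum R_iX^i\in\bO[X]$ and $R(a)\in\bO^\times$. Put
\[\varphi_0=R(a)^{-1}R(U)[1]\in\bO[G/K]^{Iw}.\]

Now consider the main example at a good place. Choose $\eta\in\bO_{E_v}^\times$ with $\overline\eta=-\eta$. Let $\delta_1$ be the coordinate along $e$, let $u_W$ be the projection of $u$ to $W$, and put
\[\delta_2(u,u')=\langle\eta u_W,u'_W\rangle,\qquad\delta_{2j}=\delta_2^{\wedge j}/j!,\qquad\delta_{2j+1}=\delta_1\wedge\delta_{2j}.\]
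These alternating forms are $\bH$-invariant and integral on $\mathcal V$. A point of $\cY$ is an isotropic flag $V_1\subset\dots\subset V_n$. Let $\cY^\circ$ be the set of flags with $\delta_i|_{V_i}\neq0$ for all $i$. A \emph{unit flag} is one for which each $\delta_i$ takes a unit value on a basis of $V_i\cap\mathcal V$.

\begin{lem}\label{flags}
(a) $H$ acts simply transitively on $\cY^\circ$, which is the set of $F$-points of the open orbit. The group $\bH(\bO_F)$ is transitive on unit flags, and their stabilizers in the group scheme $\bH$ are trivial.

(b) Suppose $\delta_i|_{V_i}\ne0$ for $i\le j$. Then $V_j^\perp/V_j=W'\perp Fe'$, with $W'$ hermitian and $\langle e',e'\rangle$ a unit. If $\delta'_i$ are the forms of this decomposition and $\xi\in\wedge^jV_j$, then $\delta_{j+i}(\xi\wedge\cdot)$ is a unit multiple of $\delta_j(\xi)\delta'_i$.
\end{lem}

\begin{proof}
If $\delta_1|_{V_1}\neq0$, then $V_1$ is spanned by a vector $e+w$ with $w\in W$ and $\langle w,w\rangle=-\langle e,e\rangle$. Such vectors $w$ exist in $\mathcal W$. By Witt's theorem they form one orbit, over $F$, over $\overline F$ and over $\bO_F$. The stabilizer of $V_1$ preserves $\delta_1$, so it fixes $w$. It is therefore $U(W')$, where $W'$ is the orthogonal complement of $E_vw$ in $W$. We have $V_1^\perp/V_1\cong W'\perp F\eta w$. On this space $\delta_{i+1}(e+w,\cdot)$ equals $\delta'_i$ for even $i$, and $\langle\eta w,\eta w\rangle\delta'_i$ for odd $i$. Both parts follow by induction.
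\end{proof}

In the main example we take for $y_0$ a unit flag. We identify $\Lambda$ with $\ZZ^n$ so that $\rho=(n-\frac12,\dots,\frac12)$. Then $x^\lambda=\prod x_i^{\lambda_i}$ in the notation of the introduction.

\section{Norm relation}

\subsection{Abstract relation}

Here $\bH$ is any connected reductive subgroup of $\bG_F$. Gothic letters denote Lie algebras, $\fz$ denotes the centre, and $\fh^{ab}=\fh/\fh^{der}$. Let $\mathbf Q\supset\mathbf B$ be a parabolic subgroup, with opposite $\oQ$. The stabilizer $\bH_y$ of $y=g\oQ$ maps to the torus $\oQ{}^{ab}$ by conjugation with $g^{-1}$.

\begin{lem}\label{generic}
The image of $\fh_y$ in $\fh^{ab}\oplus\Lie\oQ{}^{ab}$ is constant for $y$ in a dense Zariski open subset of $\bG/\oQ$.
\end{lem}

\begin{proof}
On a dense open set this image defines a morphism to a Grassmannian. Its values are Lie algebras of subtori, so there are countably many. As $\overline F$ is uncountable, the morphism is constant.
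\end{proof}

Let $\fs_Q\subset\fh^{ab}$ be the projection of this subspace. Let $\mu\in\Lambda$ be dominant, and let $s\geq1$ be an integer such that $\langle\beta,\mu\rangle\ge s$ for all roots $\beta$ in the unipotent radical of $\mathbf Q$.

\begin{thm}{\textbf{abstract norm relation}}\label{absnorm}

Let $\nu:H\to D$ be an open continuous homomorphism to a compact abelian $p$-adic Lie group, whose differential kills $\fs_Q$. Let $D_0\supset D_1\supset\cdots$ be open subgroups such that $p^{sm}$ kills $D_0/D_m$. Then there are a compact open subgroup $J\subset H$ and nonzero elements $\psi_m\in\ZZ_{\ge0}[G/K]$, invariant under $J_m=J\cap\nu^{-1}(D_m)$, such that
\[\sum_i(\Tr_{J_m/J_{m+i}}\psi_{m+i})\cdot A_i=0\qquad(m\ge0).\]
\end{thm}

\begin{proof}
Choose $y\in(\bG/\oQ)(F)$ near which the stabilizers have constant dimension and image $\fs_Q$. Take a complement $\mathfrak c$ of $\fh_y$ in $\fh$, and a submanifold $\Sigma\ni y$ whose tangent space is complementary to that of the orbit. Every point near $y$ is uniquely $\exp(\xi)\sigma$, with $\xi\in\mathfrak c$ small and $\sigma\in\Sigma$ near $y$. Put $u(\exp(\xi)\sigma)=\nu(\exp\xi)$.

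For $h$ near $1$ we can write $h\exp\xi=\exp\xi'\exp\xi''$, with $\xi'\in\mathfrak c$ and $\xi''\in\fh_\sigma$ small, uniformly in $\sigma$. Since $\nu(\exp\xi'')=1$, the analytic map $u$ satisfies
\[u(hy')=\nu(h)u(y')\]
for $(h,y')$ near $(1,y)$. Choose $J\subset K\cap\nu^{-1}(D_0)$ and a $J$-stable compact open set $\Omega\ni y$ such that this holds on $J\times\Omega$. Shrink $\Omega$ so that $u(\Omega)=\nu(J)$. The sets $\Omega_m=\{y'\in\Omega:u(y')\in D_m\}$ are nonempty and $J_m$-stable, and
\[\Omega_m=\coprod_{h\in J_m/J_{m+i}}h\,\Omega_{m+i}.\]

The map $u$ is Lipschitz. So there is $c\ge1$ such that each $\Omega_m$ is a union of congruence classes modulo $p^{s(m+c)}$. The group $K(j)$ reduces into $\oQ$ modulo $p^{sj}$. Hence for $j\ge m+c$ we can define
\[[\Omega_m]_j=\sum_{k\in K/K(j),\ k\oQ\in\Omega_m}[k\tau^j].\]
Put $\psi_m=[\Omega_m]_{m+c}$. Then
\[\Tr_{J_m/J_{m+i}}\psi_{m+i}=[\Omega_m]_{m+c+i}=\sum_{k\in K/K(m+c),\ k\oQ\in\Omega_m}k\tau^{m+c}U^i[1],\]
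and (\ref{seed}) gives the result.
\end{proof}

The next theorem shows that $\fs_B$ consists exactly of the directions in which conductors stay bounded. Its proof uses differential operators in a way taken from Knop \cite{Knop}.

\begin{thm}{\textbf{conductor}}\label{cond}

For $\xi\in\fz(\fh)$ the following are equivalent.

(a) The image of $\xi$ in $\fh^{ab}$ lies in $\fs_B$.

(b) There is a lattice $\fg_0\subset\fg$ with $\xi\in\fh^{der}+\Ad(g)\fg_0$ for all $g\in G$.

(c) There is a lattice $\fg_0\subset\fg$ with $\xi\in\fh^{der}+\fz(\fg)+\Ad(g)\fg_0$ for all $g\in G$.
\end{thm}

\begin{proof}
Clearly (b) implies (c). Assume (c), and take a generic point $y=ky_0$ and a strictly dominant $\mu$. The lattices $\Ad(k\tau^m)\fg_0$ tend to $0$ modulo $\Ad(k)\overline{\mathfrak b}$. Hence $\xi\in\fh^{der}+\Ad(k)\overline{\mathfrak b}$, that is, $\xi\in\fh^{der}+\fh_y$. This is (a).

Assume (a), and choose $t\in\Lie\mathbf T$ such that $(\xi,t)$ lies in the subspace of Lemma \ref{generic}. Work over $\overline F$. Let $w$ be an $\bH^{der}$-fixed vector in the irreducible representation of $\bG$ of highest weight $\lambda$, and let $w^*$ be a lowest weight vector of the dual. For generic $y=gy_0$ take $\xi_y\in\fh_y$ with image $(\xi,t)$. Then
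\[\langle\xi w,gw^*\rangle=\langle\xi_yw,gw^*\rangle=\lambda(t)\langle w,gw^*\rangle .\]
These vectors $gw^*$ span the dual, so $\xi w=\lambda(t)w$.

Let $N$ be the order of the absolute Weyl group. By Harish-Chandra's isomorphism there are central elements $C_j\in U(\fg)$ of degree at most $j$, with $C_0=1$, such that $\sum C_jX^{N-j}$ acts on each such representation as $\prod_\sigma(X-(\lambda+\rho)(\sigma t))$. Here $\sigma$ runs over that Weyl group. Therefore $\sum C_j(\xi+\rho(t))^{N-j}$ kills all $\bH^{der}$-fixed vectors in algebraic representations. Since $\bG/\bH^{der}$ is affine, its regular functions give all jets at the base point. So this element lies in $U(\fg)\fh^{der}$. Taking symbols, we find invariant polynomials $\overline C_j$ on $\fg^*$ such that
\[\phi(\xi)^N+\sum_{j\ge1}\overline C_j(\phi)\,\phi(\xi)^{N-j}=0\qquad\text{for all }\phi\in(\fh^{der})^\perp .\]
Fix a lattice $\fg_0$. If $\phi\in(\fh^{der})^\perp$ is integral on some $\Ad(g)\fg_0$, then the $\overline C_j(\phi)$, and hence $\phi(\xi)$, are bounded independently of $\phi$ and $g$. By duality, (b) holds for a multiple of $\fg_0$.
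\end{proof}

\subsection{Realization}\label{normreal}

Return to section \ref{gloset}. Assume that $\mathrm{Res}_{F/\mathbb Q}\bH$ is the generic Mumford--Tate group of $X_H^0$. This holds in the main example. For an arbitrary embedding of Shimura data it can be arranged, with $F=\mathbb Q$, without changing the subvarieties. The reflex norm to the maximal torus quotient is then surjective, so $\rec$ has open image.

The centralizer of $\bH$ fixes a point of $X_G$, so it is compact at infinity modulo the centre $\mathbf Z$ of $\bG$. In particular the torus $\bH/\bH^{der}(\bH\cap\mathbf Z)$ has discrete rational points in its finite adelic points. Hence the kernel of $d\nu$ on $\fh^{ab}$ lies in the image of $\fh\cap\fz(\fg)$, which lies in $\fs_Q$. So $\Delta$ has a unique torsion-free quotient with Lie algebra $\fh^{ab}/\fs_Q$. This quotient defines a $\ZZ_p^d$-extension $E_Q/E$, where $d=\dim_{\mathbb Q_p}\fh^{ab}/\fs_Q$.

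\begin{thm}{\textbf{norm relation}}\label{B}

(1) Let $E_*$ be the extension of $E$ generated by the fields of definition of all $Z(g)$, $g\in G$. Then $E_*E_B$ is finite over both $E_*$ and $E_B$.

(2) Let $\mathbf Q,\mu,s$ be as above. Let $E_0\subset E_1\subset\cdots$ be finite extensions of $E$ fixed by $\ker(\rec)$. Suppose that their union lies in a finite extension of $E_Q$, and that $p^{sm}$ kills $\Gal(E_m/E_0)$. Then there are nonzero effective special cycles $z_m$ over $E_m$ with
\begin{equation}\label{normrel}
\sum_i(\Tr_{E_{m+i}/E_m}z_{m+i})\cdot A_i=0
\end{equation}
for all $m\geq 0$.
\end{thm}

\begin{proof}
(1) We must show that $\Sigma=\rec(\Gal_{E_*})$ has Lie algebra $d\nu(\fs_B)$. Let $\xi\in\fz(\fh)$ have image in $\fs_B$. After scaling $\xi$, Theorem \ref{cond} gives for every $g$ an element $\xi_g\in\xi+\fh^{der}$ with $\exp\xi_g\in H\cap gKg^{-1}$. The elements $\nu(\exp\xi_g)$ and $\nu(\exp\xi)$ differ by an element of the finite torsion subgroup of $\Delta$. So one power of $\nu(\exp\xi)$ fixes all $Z(g)$, and $d\nu(\xi)\in\Lie\Sigma$.

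Conversely, let $\xi\in\fz(\fh)$ be small, and suppose that $h=\exp\xi$ has $\nu(h)\in\Sigma$. Let $g\in G$. Then $Z(hg)=Z(g)$. By \cite[Lemma 2.1]{Z} there is $\gamma\in\bG(F)$ which stabilizes $X_H^0$ and satisfies $\gamma^{-1}h\in gK^vKg^{-1}$. This $\gamma$ normalizes $\bH$ and is neat. So it lies in the identity component of the normalizer, which is the product of $\bH^{der}$ and the connected centralizer of $\bH$. In particular it commutes with $h$, and therefore generates a relatively compact subgroup of $\bG(\Af)$. The centralizer is compact at infinity modulo $\mathbf Z$, so a power of $\gamma$ lies in $\bH^{der}\mathbf Z$. Taking logarithms at $v$ gives
\[\xi=\log\gamma+\log(\gamma^{-1}h)\in\fh^{der}+\fz(\fg)+\Ad(g)\log K .\]
By Theorem \ref{cond}, $\xi$ maps into $\fs_B$.

(2) Put $\Delta_m=\rec(\Gal_{E_m})$. Apply Theorem \ref{absnorm} to $D=\Delta/\bigcap_m\Delta_m$ and the images of the $\Delta_m$. Take $z_m=\ind_{J_m}^{\Delta_m}\psi_m$, and use (\ref{locglo}) and Lemma \ref{cyc}.
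\end{proof}

In the main example at a good place we use Zhao's explicit family instead. From now on $\mu=(n,\dots,2,1)$ in this example, and $H_m=H\cap K(m)$. By Lemma \ref{flags}, $H_m$ is trivial modulo $p^m$, so $\nu(H_m)\subset\Delta_m$. For $m\geq 1$ the same lemma gives $H_my_0=N_my_0$, and hence $\Tr_{H_m/H_{m+i}}[\tau^{m+i}]=\tau^mU^i[1]$. Therefore the cycles
\[z_m=\ind_{H_m}^{\Delta_m}[\tau^m]\]
satisfy (\ref{normrel}) for $m\ge1$, and $z_0=Z(1)$. For inert $v$ these are the cycles of \cite[Theorem 4.5]{Z}. The constants $C_i$ in that theorem belong to the formal Hecke action, and they do not occur for the geometric one.

For ordinary $\theta$ define
\begin{equation}\label{cm}
c_m=\frac{1}{a^{m}R(a)}\sum_iR_i\Tr_{E_{m+i}/E_m}z_{m+i}=\ind_{H_m}^{\Delta_m}(a^{-m}\tau^m\varphi_0)\quad(m\ge1),
\end{equation}
and $c_0=\Tr_{E_1/E_0}c_1$. Since $\theta(P_\mu)=(X-a)R(X)$, relation (\ref{normrel}) says that $\Tr c_{m+1}=c_m$ in $\cS_\bO^{\Delta_m}\otimes_{\theta}\bO$. Here and below $\otimes_\theta$ denotes the largest quotient on which $He$ acts by $\theta$.

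\section{Multiplicity one}

\subsection{Abstract statement}

Let $\bH\subset\bG_F$ again be any connected reductive subgroup. Let $\theta$ be ordinary, $\mu$ strictly dominant, and $\chi:H\to\bO^\times$ a continuous character of finite order. Fix a $\mathbb Q$-valued Haar measure $\vol$ on $H$. In the main example we take $\vol H_0=1$.

A \emph{bounded functional} is a linear map $\ell:I(\alpha)\to L$ with two properties. First, $\ell(hf)=\chi(h)\ell(f)$ for $h\in H$. Second, there is $c\in L^\times$ such that
\[\ell\big((I^0)^J\big)\subset c\vol(J)\,\bO\quad\text{for all compact open }J\subset\ker\chi .\]
For $y=gy_0$, the group $H_y=\bH_y(F)$ acts on the fibre at $y$ by the character $\alpha_y(h)=\alpha(g^{-1}hg)$. The following theorem refines the usual orbit by orbit study of equivariant distributions \cite{BZ}. The new point is that boundedness excludes unipotent stabilizers.

\begin{thm}{\textbf{support}}\label{support}

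The support of a nonzero bounded functional contains a point $y$ such that $\bH_y^0$ is a torus and $\chi=\alpha_y$ on $\bH_y^0(F)$.
\end{thm}

\begin{proof}
Let $Z\subset\cY$ be the support of $\ell$. It is closed and $H$-stable, and $\ell(f)$ depends only on $f|_Z$. Let $Z'$ be the open subset of $Z$ on which $\dim\fh_y$ is minimal.

\emph{Step 1.} For $y\in Z'$, let $H'_y$ be the group of those $h\in H_y$ for which there are elements $h_{y'}\in H_{y'}$ tending to $h$ as $y'\to y$ in $Z'$. For such $h$ and any open subgroup $J'$ of $H$,
\begin{equation}\label{spread}
hy'=hh_{y'}^{-1}y'\in J'y'\quad\text{for all }y'\in Z'\text{ near }y.
\end{equation}
The exponential is defined and continuous on the open set of $\xi\in\fh$ whose eigenvalues in a fixed faithful representation are divisible by $p^2$. The space $\fh_y$ varies continuously on $Z'$. So $H'_y$ contains $\exp\xi$ for every such $\xi\in\fh_y$. In particular it contains all unipotent elements of $H_y$. Also, there is a compact open subgroup $J^*\subset\ker\chi$ with $J^*\cap H_y\subset H'_y\cap\bH^0_y(F)$ for all $y\in Z'$.

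If $\bS=\bH_y^0$ is a torus, we claim that $\bS(F)\subset H'_y$. A big cell centred at $y$ is a linear representation of $\bS$ with origin $y$. Choose in it an $\bS$-stable complement $\Sigma$ to the tangent space of the orbit, and choose a complement $\mathfrak c$ of $\fh_y$ in $\fh$. A point $y'$ near $y$ is $\exp(\xi)\sigma$, with $\xi\in\mathfrak c$ and $\sigma\in\Sigma$ small. At $\sigma$ the vector fields from $\mathfrak c$ span a complement to $\Sigma$, while those from $\fh_y$ are tangent to $\Sigma$. So $\fh_\sigma\subset\fh_y$. If $y'\in Z'$, then equality holds and $\bS$ fixes $\sigma$. We can take $h_{y'}=\exp(\xi)h\exp(-\xi)$.

\emph{Step 2.} Fix $y\in Z'$ and a $\mathbb Q$-valued left Haar measure $\vol_y$ on $H_y$. Call a compact open subgroup $J\subset\ker\chi$ admissible if $J_y=J\cap H_y$ lies in $H'_y$. Since $\alpha_y$ is trivial on the compact group $J_y$, there is a $J$-invariant $f_J\in I^0$ which agrees with $f_K$ near $y$. For a compact open subset $\Omega$ of $Z'$ put
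\begin{equation}\label{mJ}
m_J(\Omega)=\frac{\vol_y(J_y)}{\vol(J)}\,\ell(f_J1_{J\Omega})\ \in\ c\vol_y(J_y)\,\bO .
\end{equation}
To evaluate $\ell$ here, extend $\Omega$ to a compact open subset of $\cY$.

We claim that $m_J(\Omega)=m_{J'}(\Omega)$ for admissible $J$ and $J'$, once $\Omega$ lies in a small enough neighbourhood of $y$. We may assume $J'\subset J$. For small $\Omega$ we have $f_J=f_{J'}$ on $J'\Omega$. Moreover, for $y'\in\Omega$ and $h\in J$, we have $h^{-1}y'\in J'\Omega$ if and only if $h\in J_yJ'$. The ``only if'' part follows from compactness. The ``if'' part is (\ref{spread}), applied to finitely many coset representatives. Hence on $Z$
\[\sum_{h\in J/J'}h(f_{J'}1_{J'\Omega})=[J_y:J'_y]\,f_J1_{J\Omega}.\]
Applying $\ell$ proves the claim.

\emph{Step 3.} Suppose $y\in Z'$ does not satisfy the conclusion of the theorem. Let $J\subset J^*$ be an open subgroup and let $k\ge0$. We show that $\ell(f_J1_{J\Omega})\in p^k\bO$ for all $\Omega$ in some neighbourhood of $y$.

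Suppose first that the solvable group $\bH_y^0$ is not a torus. The $F$-points of its unipotent radical form a noncompact group, which is an increasing union of open pro-$p$ subgroups $C$ normalized by $J_y$. Each group $J_yC$ lies in $H'_y\cap\ker\chi$. Multiplying it by a small open subgroup of $H$ which it normalizes, we get an admissible $J'$ with $J'_y=J_yC$. The index $[J_yC:J_y]$ is an arbitrarily large power of $p$. So the assertion follows from Step 2 and from (\ref{mJ}) for $J'$.

Suppose next that $\bS=\bH_y^0$ is a torus, and that $\chi(h)\neq\alpha_y(h)$ for some $h\in\bS(F)$. The group $J'=hJh^{-1}$ has $J'_y=J_y$ and the same volume as $J$. For small $\Omega$, (\ref{spread}) gives $h(f_J1_{J\Omega})=\alpha_y(h)f_{J'}1_{J'\Omega}$ on $Z$. By Step 2,
\[\chi(h)\,\ell(f_J1_{J\Omega})=\alpha_y(h)\,\ell(f_J1_{J\Omega}),\]
so this value is zero.

\emph{Step 4.} Suppose no point of $Z'$ satisfies the conclusion. Let $f\in I^0$ vanish on $Z\setminus Z'$, and choose $J\subset J^*$ fixing $f$. Near each $y\in Z'$, the section $f$ is an $\bO$-multiple of the corresponding $f_J$. Given $k$, we can partition the compact set $Z\cap\mathrm{supp}(f)$ into finitely many sets $J\Omega$ as in Step 3. Thus $\ell(f)\in p^k\bO$ for all $k$, and $\ell(f)=0$. This contradicts $\emptyset\ne Z'\subset Z$.
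\end{proof}

Cycles give functionals on $L[G/K]$ rather than on $I(\alpha)$. A \emph{bounded period} is a $\chi$-equivariant linear map $\Pi:L[G/K]\otimes_\theta L\to L$ such that, for some $c\in L^\times$, we have $\Pi(\bO[G/K]^J)\subset c\vol(J)\bO$ for all compact open $J\subset\ker\chi$.

\begin{lem}\label{descent}
Suppose $I(\alpha)$ is irreducible. Then $\iota(\varphi_0)=\kappa f_0$ with $\kappa\ne0$, and every bounded period is $\ell\circ\iota$ for a bounded functional $\ell$.
\end{lem}

\begin{proof}
The valuations of the $x^\lambda$ show that the Satake parameter has trivial stabilizer in $\mathsf W$. So the Iwahori invariants of $L[G/K]\otimes_\theta L$ have dimension $|\mathsf W|$, as do those of $I(\alpha)$. The map $\iota$ between these representations is onto, and its kernel has no Iwahori fixed vectors. But every subrepresentation of a representation generated by its Iwahori fixed vectors is generated by its own (\cite{Bor}, \cite{Ber}). Hence the map is an isomorphism.

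The characteristic polynomial of $U$ on $I(\alpha)^{Iw}$ is thus $\theta(P_\mu)$, so its $a$-eigenspace is $Lf_0$. This eigenspace contains $R(U)f_K$. The latter is nonzero, because $f_K$ generates $I(\alpha)^{Iw}$ over $L[\Lambda]$ and $R(U)f_0\neq0$.

Write $\Pi=\ell\circ\iota$, and let $f\in(I^0)^J$. Suppose first that $J\subset K$. For large $m$ the function $f|_K$ is right $K(m)$-invariant. Since $\tau^{-m}K(m)\tau^m\subset Iw$, the sum
\[\varphi=\sum_{k\in K/K(m)}f(k)\,k\tau^m\varphi_0\]
is a well defined element of $\bO[G/K]^J$, and $\iota(\varphi)=\kappa a^mf$. So $\ell(f)\in c\kappa^{-1}\vol(J)\bO$. Translating this construction gives the same bound if $J$ lies in a $G$-conjugate of $K$. Finally, $G$ has finitely many conjugacy classes of maximal compact subgroups. So every $J$ meets some conjugate of $K$ in a subgroup of uniformly bounded index.
\end{proof}

\begin{thm}{\textbf{$p$-adic multiplicity one}}\label{multone}

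In the main example, let $\theta$ be ordinary and generic. Then $I(\alpha)$ is irreducible, and a bounded functional which kills all sections supported in $\cY^\circ$ is zero. The space of bounded periods has dimension at most one.
\end{thm}

\begin{proof}
The Satake parameter is regular, and genericity gives $x^{\beta^\vee}\ne q^{\pm1}$ for all roots $\beta$. So $I(\alpha)$ is irreducible by \cite[section 3]{Cas}.

Let $y\notin\cY^\circ$, and suppose $\bS=\bH_y^0$ is a torus. It is nontrivial, since $\dim\bH=\dim\bG/\oB=n^2$. It embeds in $\mathbf T$, so it is split and we can look for its cocharacters over $\overline F$. There $W=W^+\oplus W^-$ and $\bH=GL(W^+)$. Let $V'\subset W$ be a weight space of $\bS$ for a nontrivial weight. Then $GL(V')$ is a factor of the centralizer of $\bS$ in $\bG$. The stabilizer of $y$ meets this factor in a Borel subgroup. The group $\bH$ meets it in the centralizer of the element $\epsilon$ which acts by $\pm1$ on $V'\cap W^\pm$.

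Every Borel subgroup contains a maximal torus stable under a given involution \cite{HW}. So $\epsilon$ permutes the eigenlines of a maximal torus of $GL(V')$ which fixes $y$. Scaling the one or two lines of an $\epsilon$-orbit defines a cocharacter of $\bS$. Its image in $\Lambda=\ZZ^n$ has one or two nonzero entries, each equal to $\pm1$. By genericity $\alpha_y$ has infinite order on $\bS(F)$, so it differs from $\chi$ there.

Theorem \ref{support} now gives the second assertion. On sections supported in $\cY^\circ\cong H$, every $\chi$-equivariant functional is a multiple of $f\mapsto\int_Hf(h)\chi(h)\,dh$. With Lemma \ref{descent} this gives the last assertion.
\end{proof}

\subsection{Realization}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Regard $\chi$ as a character of $\bH(\Af)$, and let $\varepsilon:M\to\bO$ be a linear form. For $\varphi\in\bO[G/K]$ choose a compact open subgroup $J\subset H\cap\ker\chi$ fixing $\varphi$, and put
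\begin{equation}\label{period}
\Pi(\varphi)=\vol(J)\cdot\varepsilon r\Big(\sum_{h\in\bH(\Af)/JK_H^v}\chi(h)^{-1}h\varphi\Big).
\end{equation}
This does not depend on $J$, and it defines a bounded period with $c=1$. If $\nu(J)\subset\Delta_m$, the sum in brackets is $(\ind_J^{\Delta_m}\varphi)^\chi$. The sums for $\varphi=[g]$ span the $\chi$-eigenspace of $\cS\otimes L$, as one sees on each $\bH(\Af)$-orbit.

Write $\Pi=\ell\circ\iota$, and let $C$ be the constant with $\ell(f)=C\int_Hf\chi\,dh$ for $f$ supported in $\cY^\circ$. Put $j=\max(m,1)$. The section $a^{-j}\tau^jf_0$ is supported in $\cY^\circ$, and its restriction to $H$ is $1_{H_j}$. So (\ref{cm}) gives
\begin{equation}\label{cvalue}
\varepsilon r(c_m^\chi)=\vol(H_j)^{-1}\,\Pi(a^{-j}\tau^j\varphi_0)=\kappa C .
\end{equation}
If this vanishes, then $\ell=0$ by Theorem \ref{multone}, and $\varepsilon r(z^\chi)=0$ for all $z$. Since $M$ is finitely generated, the forms $\varepsilon$ span the dual of $M\otimes L$. The assertion follows.
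\end{proof}

\section{The Euler factor}

We stay in the main example, and take $\chi$ trivial on $\Delta_0$. Then $\chi|_H=1$ if $v$ is inert. If $v$ splits, then $\chi(h)=\zeta^{\val\det h}$ for a suitable identification $\bH=GL_n$. By Theorem \ref{multone} it is enough to construct one nonzero bounded period and to evaluate it.

\subsection{Abstract relation}

We begin with two integrals. They are taken with respect to invariant probability measures, and are regarded as formal series. Put $t=q^{-1}$.

\begin{lem}\label{rankone}
(a) Let $u$ be a linear form on $F^3$ and $w\in F^3$, with $u(w)\neq0$. Integrate over the flags $(l,\phi)$, where $l$ is a primitive vector, $\phi$ is a primitive linear form and $\phi(l)=0$. Then
\[\int(qX)^{\val u(l)}(qY)^{\val\phi(w)}=\frac{1-tXY}{(1-X)(1-Y)}\,\Theta(X,Y),\]
where $\Theta$ is a Laurent polynomial with $\Theta(Y^{-1},X^{-1})=(XY)^{-\val u(w)}\Theta(X,Y)$.

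(b) Let $u$ be a nondegenerate binary quadratic form with discriminant algebra $E_v$. If $v$ splits, write $u=u^+u^-$ and put $\chi(l)=\zeta^{\val u^+(l)-\val u^-(l)}$. Otherwise put $\chi(l)=1$. Integrate over primitive $l\in\bO_F^2$. Then
\[\int(q^{1/2}X)^{\val u(l)}\chi(l)=\frac{1-tX^2}{D_\chi(X)}\,\Theta'(X),\]
where $\Theta'$ is a Laurent polynomial with $\Theta'(X^{-1})=X^{-\val\mathrm{disc}(u)}\Theta'(X)$.
\end{lem}

\begin{proof}
Both statements are unchanged by scaling, so we assume that $u$, $w$ and $u^\pm$ are primitive.

(a) Put $k=\val u(w)$. Integration over $\phi$ turns the integral into
\begin{equation}\label{plane}
\frac{1-tY}{(1+t)(1-Y)}\int(qX)^{\val u(l)}(qY)^{\val(l\wedge w)}\,dl .
\end{equation}
Write $(qY)^j=1+(1-t/Y)\sum_{i=1}^j(qY)^i$. For $i\ge1$ the ball $\val(l\wedge w)\ge i$ has measure $t^{2i}/(1+t+t^2)$. On this ball $u(l)$ is uniformly distributed in $p^i\bO_F$ if $i\le k$, and has valuation $k$ if $i>k$. So $1+t+t^2$ times the integral over $l$ equals
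\[\frac{1-t^2X}{1-X}+\Big(1-\frac tY\Big)\Big(\frac{1-t}{1-X}\sum_{i=1}^k(XY)^i+\frac{tY(XY)^k}{1-tY}\Big).\]
Summing the geometric series gives
\[(1+t)(1+t+t^2)\,\Theta=\frac{(1-tX)(1-tY)-(XY)^k(X-t)(Y-t)}{1-XY}.\]
This is a polynomial with the stated symmetry.

(b) Let $\val\mathrm{disc}(u)=2k$. In the split case $\val\det(u^+,u^-)=k$. In the inert case $u$ is equivalent to a unit times $l_1^2-p^{2k}\eta^2l_2^2$. For $k\ge1$, sorting the points by their distance from the double zero of $u$ modulo $p^k$ shows that $1+t$ times the integral is
\[1+(1-t)\sum_{i=1}^{k-1}X^{2i}+X^{2k}(b-t).\]
Here $b=(1-t)(1-tX^2)/D_\chi(X)$ in the split case, and $b=1+t$ in the inert case. For $k=0$ the value is $b$. In all cases
\[(1+t)\,\Theta'=\frac{D_\chi(X)-X^{2k+2}D_\chi(X^{-1})}{1-X^2},\]
which again is a polynomial with the stated symmetry.
\end{proof}

Now let $x_1,\dots,x_n$ be indeterminates, so that $\alpha$ is the universal unramified character and sections take values in $L[x_i^{\pm1}]$. Let $\mathcal C\subset\ZZ^n$ be the cone defined by $\lambda_1+\dots+\lambda_i\geq0$ for all $i$. Let $\mathcal R$ be the ring of formal series $\sum a_\lambda x^\lambda$ supported in a translate of $\mathcal C$. It contains the unit
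\[\Psi=\frac{\prod_{\beta\in\Phi_0}(1-t\beta)}{\prod_{\beta\in\Phi_1}(1-\beta)\ \prod_{i\equiv n\ (2)}D_\chi(x_i)} .\]

Fix $g\in G$. For $y\in\cY^\circ$ define $\lambda(y)\in\ZZ^n$ by requiring $\lambda_1+\dots+\lambda_i$ to be the valuation of $\delta_i$ on a basis of $V_i\cap g\mathcal V$. The map $\lambda$ has compact fibres, and its values lie in a translate of $\mathcal C$. For $h\in H$ and $y=hy_0$, writing $h\in gK\overline b$ and using the $H$-invariance of the $\delta_i$ gives
\[(gf_K)(h)=q^{-\langle\rho,\lambda(y)\rangle}x^{\lambda(y)}.\]
It follows that
\[\cZ(f)=\int_Hf(h)\chi(h)\,dh\in\mathcal R\]
is defined coefficientwise for every section $f$. The map $\cZ$ is $L[x_i^{\pm1}]$-linear and $\chi$-equivariant.

\begin{thm}{\textbf{the unramified integral}}\label{integral}

For every $g\in G$, the series $\cZ(gf_K)/\Psi$ is a Laurent polynomial. Moreover $\cZ(f_K)=\Psi$.
\end{thm}

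\begin{proof}
Let $dy$ be the $gKg^{-1}$-invariant probability measure on $\cY$. For $x^\lambda=q^{-\langle\rho,\lambda\rangle}$ the space $I(\alpha)$ is that of smooth densities, so $dy$ is a constant multiple of $q^{-2\langle\rho,\lambda(y)\rangle}dh$. Put $\chi(hy_0)=\chi(h)$. Then $\cZ(gf_K)$ is a constant multiple of
\begin{equation}\label{flagint}
\int_{\cY}q^{\langle\rho,\lambda(y)\rangle}x^{\lambda(y)}\chi(y)\,dy .
\end{equation}
The function $\chi(y)$ depends only on $V_n$. Indeed, for split $v$ a generic $V_n$ projects isomorphically onto both $W^+$ and $W^-$. So an element $h$ which stabilizes it satisfies
\begin{equation}\label{det}
\det h=\det(h|V_n)=(\det h)^{-1}.
\end{equation}

Call a series invariant under a substitution if its coefficients are. Products of invariant elements of $\mathcal R$ are invariant. We show that $\cZ(gf_K)/\Psi$ is invariant under three kinds of substitution $\sigma$. For each we single out a factor $\Psi_\sigma$ of $\Psi$:
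\[\begin{array}{cll}
(i)&x_i\leftrightarrow x_{i+2},&\Psi_\sigma=\dfrac{1-tx_i/x_{i+2}}{(1-x_i/x_{i+1})(1-x_{i+1}/x_{i+2})};\\[3ex]
(ii)&x_n\mapsto x_n^{-1},&\Psi_\sigma=\dfrac{1-tx_n^2}{D_\chi(x_n)};\\[3ex]
(iii)&x_{n-1}\mapsto x_{n-1}^{-1},&\Psi_\sigma=\dfrac{1-tx_{n-1}^2}{(1-x_{n-1}x_n)(1-x_{n-1}/x_n)}.
\end{array}\]
The remaining factors of $\Psi$ are permuted by $\sigma$, so $\Psi_\sigma/\Psi$ is invariant. We fibre $\cY$ over a partial flag variety. It then suffices to show that the integral (\ref{flagint}) over almost every fibre is $\Psi_\sigma$ times an invariant series. In each case we use Lemma \ref{flags}(b) and its forms $\delta'_j$.

(i) Let $V_i$ and $V_{i+1}$ vary. On the three-dimensional space $V_{i+2}/V_{i-1}$, the form $\delta'_1$ is a linear form $u$. The form $\delta'_2$ corresponds to a vector $w$, through the volume form of the lattice. Since $\delta'_1\wedge\delta'_2=\delta'_3$, we have $\val u(w)=\lambda_i+\lambda_{i+1}+\lambda_{i+2}$. Up to an invariant monomial, the fibre integral is $x_{i+2}^{\val u(w)}$ times the integral of Lemma \ref{rankone}(a), with $X=x_i/x_{i+1}$ and $Y=x_{i+1}/x_{i+2}$. The product $x_{i+2}^{\val u(w)}\Theta$ is invariant.

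(ii) Let $V_n$ vary. The fibre is the conic of isotropic lines in $V_{n-1}^\perp/V_{n-1}$, which we identify with $\mathbb P^1$ over $\bO_F$. The linear form $\delta'_1$ becomes a binary quadratic form with discriminant algebra $E_v$. Its discriminant is a unit because $\langle e',e'\rangle$ is. By equivariance under $U(W')$, the function $\chi(y)$ is a constant multiple of the function in Lemma \ref{rankone}(b). That lemma applies with $X=x_n$.

(iii) Let $V_{n-1}$ and $V_n$ vary. Identify the five-dimensional space $V_{n-2}^\perp/V_{n-2}=W'\perp Fe'$ with the primitive part of $\wedge^2S$, where $S=F^4$ has the standard symplectic form $(\ ,\ )$. We do this compatibly with the lattices, scaling the quadratic form by a unit. A flag is given by primitive vectors $s\in S$ and $s_1\in s^\perp/Fs$. It consists of the line through $s\wedge s_1$ and the plane $s\wedge s^\perp$.

The quadratic space $W'$ has square discriminant. So $e'$ corresponds to an orthogonal decomposition $S=S'\oplus S''$ into planes, numbered so that $SU(W')=SL(S'')$. Write $s=s'+s''$. Then $\delta'_1(s\wedge s_1)$ is a unit times $(s',s_1)$. The value of $\delta'_2$ on the plane is a quadratic form in $s$. This form and $\chi(y)$ are $SL(S'')$-invariant, so they depend only on $s'$. Up to an invariant monomial the integrand is therefore
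\[(qY)^{\val(s',s_1)}\phi(s'),\qquad Y=x_{n-1}/x_n,\]
where $\phi$ does not involve $x_{n-1}$ and satisfies $\phi(cs')=(qx_n^2)^{\val c}\phi(s')$. Integration over $s_1$ gives
\[\frac{1-tY}{(1+t)(1-Y)}\,(qY)^{\val(s'\wedge s)}\phi(s').\]
Use polar coordinates $s'=cw$, where $w$ runs over primitive representatives of the lines of $S'$. The Haar measure on $S$ is a constant times $|c|\,dc\,ds''\,dw$. For fixed $w$, the vector $s$ runs over the primitive vectors of $Fw\oplus S''$. On this space $c$ is a linear form with $c(w)=1$, and $s'\wedge s=c\cdot w\wedge s$. So the integral for fixed $w$ is a scalar multiple of $\phi(w)$ times (\ref{plane}), with $u=c$ and
\[qX=qY\cdot qx_n^2\cdot q^{-1},\quad\text{that is,}\quad X=x_{n-1}x_n .\]
Here $\sigma$ sends $(X,Y)$ to $(Y^{-1},X^{-1})$, so Lemma \ref{rankone}(a) gives the claim.

The group generated by these substitutions contains the inversion of all the $x_i$. Thus the support of $\cZ(gf_K)/\Psi$ is stable under $\lambda\mapsto-\lambda$. It lies in a translate of $\mathcal C$, so it is finite. For $g=1$ it lies in $\mathcal C\cap-\mathcal C=\{0\}$. In that case $\lambda(y)=0$ exactly for unit flags, so the constant term is $\vol H_0=1$.
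\end{proof}

Write $\theta(P_\mu)=(X-a)R(X)$ also for the universal character. We claim that
\begin{equation}\label{GK}
R(U)f_K=R(a)\prod_{\beta\in\Phi_0\cup\Phi_1}\frac{1-t\beta}{1-\beta}\cdot f_0 .
\end{equation}
It suffices to check this for general complex $x$ in the domain where $f\mapsto\int_{\mathbf N(F)}f$ converges. There $R(U)f_K$ is a multiple of $f_0$, as in Lemma \ref{descent}. The integral is an eigenfunctional of $U$ with eigenvalue $a$. It sends $f_0$ to $1$, and it sends $f_K$ to the product in (\ref{GK}) by the Gindikin--Karpelevich formula \cite[Theorem 3.1]{Cas}. This proves the claim.

Since $\cZ(\tau f_0)=a\vol(H_1)$, we obtain the abstract form of the Euler factor:
\begin{equation}\label{abseuler}
\cZ(\tau R(U)f_K)/\Psi=a\,R(a)\vol(H_1)\,\cE_\chi .
\end{equation}

\subsection{Realization}

\begin{proof}[Proof of Theorem \ref{A}(2)]
For $\varphi\in L[G/K]$, let $\Pi_0(\varphi)$ be the value of the Laurent polynomial $\cZ(\iota\varphi)/\Psi$ at the Satake parameters of $\theta$. The map $\Pi_0$ is $\chi$-equivariant, it factors through the $\theta$-quotient, and $\Pi_0[1]=1$.

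To see that $\Pi_0$ is bounded, use the variables $\alpha_i=q^{n-i+1/2}x_i^{-1}$. If $\varphi\in\bO[G/K]^J$, then $\iota\varphi$ is a $J$-invariant function with values in $\bO[\alpha_i^{\pm1}]$. So the coefficients of $\cZ(\iota\varphi)$ in these variables lie in $\vol(J)\bO$. Those of $\Psi^{-1}$ lie in $\bO$, because each $t\beta$ and each $q^{-1/2}x_i$ is a monomial in the $\alpha_j^{\pm1}$ times a nonnegative integral power of $q$. We evaluate at units, so $\Pi_0(\varphi)\in\vol(J)\bO$.

At the parameters of $\theta$ every $\beta$ is divisible by $q$, so the denominator of $\cE_\chi$ is a unit. The only factors of the numerator which can be non-units are $D_\chi(x_n)$ and the $1-\alpha_{i+1}/\alpha_i$. They are nonzero by genericity. By (\ref{abseuler}),
\[\Pi_0(a^{-1}\tau\varphi_0)=\vol(H_1)\,\cE_\chi .\]

Now let $\Pi$ be the period (\ref{period}). We have $\Pi[1]=\varepsilon r(z_0^\chi)$, so Theorem \ref{multone} gives $\Pi=\varepsilon r(z_0^\chi)\,\Pi_0$. By (\ref{cvalue}), $\varepsilon r(c_0^\chi)=\cE_\chi\,\varepsilon r(z_0^\chi)$ for every $\varepsilon$. This is the formula.

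Finally, $\cS^{\Delta_0}$ is spanned by the $\Delta$-translates of the cycles $z=\ind_J^{\Delta_0}[g]$ with $J=H\cap gKg^{-1}$. For these the same argument gives $r(z^\chi)=\vol(J)^{-1}\Pi_0[g]\cdot r(z_0^\chi)$, and the coefficient lies in $\bO$.
\end{proof}

\section{Other examples and further development}

\subsection{Examples}

$\bullet$ For $U(W)\subset SO(V)$, let $\mathbf Q$ be the stabilizer of a maximal isotropic subspace. By (\ref{det}), applied over $\overline F$, we have $\fs_Q=0$. So Theorem \ref{B} applies to the whole anticyclotomic tower at $v$ with $\mu=(1,\dots,1)$, even if $v$ ramifies in $E$. The polynomial $P_\mu$ then has degree $2^n$. The polynomials in \cite[Theorem 4.5]{Z} belong to strictly dominant cocharacters and have degree at least $2^{n^2}$.

$\bullet$ Let $g\ge3$ and $\bH=GU(1)\times_{\mathbb G_m}GL_2\subset GSp_{2g}$, where $GL_2$ acts diagonally on $g-1$ planes. The image of $\bH$ in the adjoint group has dimension $4<2g-1$. So $\bH$ has no open orbit on any nontrivial flag variety, and neither \cite{Z} nor \cite{Loe} applies. Let $\mathbf Q$ be the stabilizer of a line. On $\mathbb P^{2g-1}$, the ratio of the two eigencoordinates of $GU(1)$ is a semi-invariant with character $z/\overline z$. Hence $\fs_Q=\fs_B$ is the line of scalars. Theorem \ref{B} gives norm relations along the anticyclotomic $\ZZ_p$-extension.

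\subsection{Arithmetic application}

In the main example, let $T$ be a Galois equivariant quotient of $H^{2n-1}(Sh_{\bG,\overline{\mathbb Q}},\bO(n))$ on which $He$ acts by an ordinary tempered character. Suppose that a Hecke operator away from $v$ makes the special cycles cohomologically trivial (see \cite[section 5.3.1]{Z}). Suppose also that their Abel--Jacobi classes are unramified outside a fixed finite set. These classes then lie in finitely generated submodules of the groups $H^1(E_m,T)$, and the $c_m$ define a class $c_\infty\in\varprojlim H^1(E_m,T)$.

By Theorem \ref{A}, the specialization of $c_\infty$ at a finite order character $\chi$ is non-torsion as soon as the $\chi$-part of any special cycle is. For $\chi$ unramified at $v$, this happens exactly when the $\chi$-part of the base cycle is non-torsion. So the nontriviality of the base cycle implies that of the Iwasawa class. We do not prove that the base cycle itself is nontrivial.

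\section{Appendix: The stabilizer conjecture}

Let $F$ be any $p$-adic field, with uniformizer $\pi$ and residue field $k$. We allow $p=2$. Let $\bH\subset\bG$ be a closed embedding of reductive group schemes over $\bO_F$ such that $\Lie\bH+\Lie\oB=\Lie\bG$. Then $\bH\oB$ is open in $\bG$, and $\bS=\bH\cap\oB$ is smooth. Let $\mu$ be strictly dominant and $\tau=\mu(\pi)$. Put
\[\overline H_m=H\cap\tau^mK\tau^{-m},\qquad H_m=\overline H_m\cap K .\]
The stabilizer conjecture of \cite{Z} says that $\overline H_m=H_m$ for all $m$. The weak stabilizer conjecture says that these groups have the same image in $H/\bH^{der}(F)$. Zhao proves the first for his examples and for symmetric pairs with a Borel subgroup opposite to its image under the involution.

\begin{thm}{\textbf{stabilizer}}\label{C}

(1) The weak stabilizer conjecture holds.

(2) The stabilizer conjecture holds if and only if $\bS_F^0$ is a torus.
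\end{thm}

For example, it fails for $Sp_4\subset GL_4$, where $\bS$ has dimension $4$ and $\bH$ has rank $2$. We use three facts from Alper \cite[section 9]{Alp}, which extend results of Seshadri and Matsushima.

$\bullet$ A smooth group scheme is geometrically reductive if and only if its geometric fibres are reductive and its component group scheme is finite.

$\bullet$ For a surjection of algebras with an action of such a group, every invariant has a power which lifts to an invariant.

$\bullet$ A smooth closed subgroup of such a group, with affine quotient, is geometrically reductive.

\begin{lem}
There are characters $\psi$ of $\bH$ and $\lambda$ of $\oB$, and a function $f\in\bO_F[\bG]$ with $f(1)=1$ and $f(hg\overline b)=\psi(h)f(g)\lambda(\overline b)$, whose nonvanishing locus is $\bH\oB$.
\end{lem}

\begin{proof}
Over each of the fields $F$ and $k$, the open $\oB$-orbit in $\bH\backslash\bG$ is affine, since $\oB$ is connected and solvable. So its complement is a divisor, possibly empty. A multiple of the corresponding divisor on $\bG/\oB$ is cut out by a section of the line bundle of a character of $\oB$. This section is unique up to a scalar, so it is an $\bH$-eigenvector. We get eigenfunctions $f_F$ and $f_k$ on the two fibres, normalized to be $1$ at $1$. Their characters extend over $\bO_F$.

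The function $f_F$ is a unit on $\bH\oB$. So it is regular on $\bG$ outside codimension two, and hence everywhere. By Kempf's vanishing theorem, sections of the powers of the line bundle of $f_k$ lift to $\bO_F$. Apply geometric reductivity of $\bH$ to the ring of these sections, twisted by the powers of the character of $f_k$. It shows that a power of $f_k$ lifts to an eigenfunction $f'$. Take $f=f_Ff'/f'(1)$.
\end{proof}

Let $\oP\supset\oB$ be the largest parabolic subgroup to which $\lambda$ extends. The group $\bM=\bH\cap\oP$ is smooth. The function $f$ is a section of an ample line bundle on $\bG/\oP$ with nonvanishing locus $\bH/\bM$, so $\bH/\bM$ is affine. Hence $\bM^0$ is a reductive group scheme and $\bM/\bM^0$ is finite \'etale.

Since $f$ does not vanish on $\oP$, we have $\bM/\bS=\oP/\oB$. This scheme is projective with connected fibres. So $\bS$ maps onto $\bM/\bM^0$, and the solvable group $\bS\cap\bM^0$ is a Borel subgroup of $\bM^0$. Let $\mathbf D$ be the derived group of $\bM^0$.

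\begin{lem}\label{red}
For $m\ge1$ we have $\overline H_m=H_m\cdot(\bM(F)\cap\overline H_m)$.
\end{lem}

\begin{proof}
Put $f_m(g)=\lambda(\tau)^{-m}f(\tau^mg)$. On the big cell $\mathbf N\oB$ we have
\[f_m(u\overline b)=f(\tau^mu\tau^{-m})\lambda(\overline b).\]
Conjugation by $\tau^m$ is an endomorphism of $\mathbf N$ over $\bO_F$ which is trivial modulo $\pi$. So $f_m$ is integral on the big cell, and hence on $\bG$. Its reduction is the function $u\overline b\mapsto\lambda(\overline b)$, whose nonvanishing locus is the big cell $\mathbf N\oP$.

Let $h=\tau^mg\tau^{-m}\in\overline H_m$, with $g\in K$. Then $f_m(g)=\psi(h)$, which is a unit because $\overline H_m$ is compact. Hence $g\in u\oP(\bO_F)$ for some $u\in\mathbf N(\bO_F)$. Since $\tau^mu\tau^{-m}\equiv1\bmod\pi$, Hensel's lemma gives $\tau^mu\tau^{-m}\in h_1\oB(\bO_F)$ with $h_1\in\bH(\bO_F)$. Now $\oB(\bO_F)\subset\tau^mK\tau^{-m}$, so $h_1\in H_m$. Also $h_1^{-1}h\in\oP(F)$.
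\end{proof}

\begin{lem}\label{int}
Every compact subgroup of $\bM(F)$ is contained in $\bS(\bO_F)\mathbf D(F)$.
\end{lem}

\begin{proof}
The connected centre of $\bM_F^0$ lies in all its Borel subgroups, so it acts trivially on $\oP/\oB$. It therefore embeds in the centre of the reductive quotient of $\oP_F$. Hence the map of tori $\bM^0/\mathbf D\to\oP{}^{ab}$ has finite kernel over $F$.

Let $h$ lie in a compact subgroup of $\bM(F)$. Its image in $\oP{}^{ab}$ is integral. Since $\bM/\bM^0$ is finite \'etale, there is a finite unramified extension $F'$ over which $h=h_0h_1$, with $h_0\in\bM(\bO_{F'})$ and $h_1\in\bM^0(F')$. The image of $h_1$ in $\oP{}^{ab}$ is integral, and therefore so is its image in $\bM^0/\mathbf D$. Thus $h$ maps into $(\bM/\mathbf D)(\bO_F)$.

The map $\bS\to\bM/\mathbf D$ is smooth and surjective, and its kernel is a Borel subgroup of $\mathbf D$. By Lang's theorem and Hensel's lemma, it is surjective on $\bO_F$-points.
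\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The case $m=0$ is trivial. For $m\ge1$ we have $\bS(\bO_F)\subset H_m$, so Lemmas \ref{red} and \ref{int} give
\[\overline H_m\subset H_m\,\mathbf D(F).\]
Since $\mathbf D\subset\bH^{der}$, this proves (1). If $\bS_F^0$ is a torus, then so is $\bM^0$. Then $\mathbf D=1$ and $\overline H_m=H_m$.

If $\bS_F^0$ is not a torus, its unipotent radical is nontrivial and has an $F$-point $u\notin K$. This point lies in the unipotent radical of $\oB$, so $\tau^{-m}u\tau^m\to1$. Hence $u\in\overline H_m\setminus H_m$ for all large $m$.
\end{proof}

\end{document}
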